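\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\bB}{\mathbb B}
\newcommand{\B}{\mathcal B}\newcommand{\PW}{\mathcal{PW}}
\newcommand{\G}{\Gamma}\newcommand{\GC}{\Gamma^{\C}}\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lloc}{L^1_{\rm loc}}

\begin{document}
\title{A Beurling density theorem for mobile sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient density condition is found for a planar trajectory to be a set of stable sampling for the Bernstein space $\B_\Omega$ over a convex body $\Omega$. The only assumption is that the trajectory consists of curves whose diameters are bounded below. The density counts the real and imaginary points in which straight lines meet the stationary limits of the trajectory. The result also holds for hypersurfaces in $\R^d$, and for $d=1$ it is Beurling's theorem. We also compute the density of the signals lost below the critical rate, and show that a planar trajectory is sampling once it cuts the plane into more than $|\Omega|$ cells per unit area.
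\end{abstract}

\section{Mobile Sampling Problem}

Let $\PW^p_\Omega$ be the space of $L^p$-functions on $\R^d$ with spectrum in a compact set $\Omega$. In {\it classical sampling} one asks when the norm of such a function is comparable to the $\ell^p$-norm of its values on a discrete set. For an interval $\Omega\subset\R$ the answer is given, up to the critical case, by one number: the lower uniform density of the set \cite{Be,La}. For $d\ge2$ the density condition is still necessary, but it is far from sufficient.

In {\it mobile sampling}, as formulated by Unnikrishnan and Vetterli \cite{UV1,UV2}, the values are recorded along a union $P$ of curves or surfaces. One asks when
\begin{equation}\label{st}
A\|f\|_p^p\le\int_P|f|^p\,dm\le B\|f\|_p^p,\qquad f\in\PW^p_\Omega,
\end{equation}
where $m$ is arc length or surface measure. The known results are of two kinds.

(i) Matching necessary and sufficient conditions have been found for special families. These include parallel lines \cite{UV1,UV2,GRUV} and spiraling curves \cite{BW,JNR}. Rashkovskii, Ulanovskii and Zlotnikov \cite{RUZ} treated parallel lines, dilations of a convex curve and translations of a circle for all convex planar spectra.

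(ii) For general curves and hypersurfaces there are sufficient conditions. Jaye and Mitkovski \cite{JM} gave one in terms of the surface density, and Jaye, Mitkovski and Vempati \cite{JMV} found its sharp constant. No such condition is necessary, since there are sampling trajectories of arbitrarily small path density \cite{GRUV}.

This paper gives a condition which is both necessary and sufficient, for general planar trajectories and hypersurfaces and for all convex spectra. We attach to $P$ a family of centrally symmetric convex sets, its {\it Nyquist bodies}, which do not depend on $\Omega$. Their widths are obtained by counting intersections with lines. The main result, Theorem \ref{main}, says that $P$ is sampling for $\B_\Omega=\PW^\infty_\Omega$ exactly when some slight enlargement of $\Omega$ contains no translate of a Nyquist body.

Sections 2--4 fix the spaces and the notation and recall Beurling's theorems. The results are stated in Section 5, and Section 6 transfers the main one to (\ref{st}). Section 7 contains auxiliary results, and Sections 8--11 contain the proofs. Section 12 describes extensions and limitations.

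\section{Bernstein and Paley--Wiener Spaces}

We put $\hat f(\xi)=\int f(x)e^{2\pi i\langle\xi,x\rangle}dx$ and call the support of $\hat f$ the spectrum of $f$. The choice of sign does not affect any sampling property.

\begin{Def}
For a compact set $\Omega\subset\R^d$, let $\B_\Omega$ be the space of bounded continuous functions with spectrum in $\Omega$, with the uniform norm. For $1\le p<\infty$ put $\PW^p_\Omega=\B_\Omega\cap L^p(\R^d)$.
\end{Def}

These functions are entire. With $h_\Omega(y)=\max_{\xi\in\Omega}\langle\xi,y\rangle$, they satisfy
\begin{equation}\label{growth}
|f(x+iy)|\le\|f\|_\infty e^{2\pi h_\Omega(y)},\qquad \|f\|_\infty^2\le|\Omega|\,\|f\|_2^2 .
\end{equation}
In particular, a bounded sequence in $\B_\Omega$ has a subsequence converging locally uniformly to an element of $\B_\Omega$. See \cite{OU} for these facts and for the inequalities of Bernstein and Plancherel--P\'olya.

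\section{Notations}

Points of $\C^d$ are written $z=x+iy$. We denote by $B_r(x)$ the closed ball in $\R^d$, with $B_r=B_r(0)$, and by $\bB_r$ the closed ball about the origin in $\C^d$. We put $Q_R=[-R/2,R/2]^d$ and write $|A|$ for Lebesgue measure. A {\it convex body} is a compact convex set with interior points. Set
$$A_\e=A+B_\e,\qquad \Omega\ominus A=\{a\in\R^d: a+A\subset\Omega\}.$$
We abbreviate `plurisubharmonic' to psh. The letter $C$ stands for constants which may change from line to line.

\section{Sampling in $\B_\Omega$}

\begin{Def}
A set $P\subset\R^d$ is a sampling set {\rm(SS)} for $\B_\Omega$ if $\|f\|_\infty\le C\sup_P|f|$ for all $f\in\B_\Omega$.
\end{Def}

Passing to the closure changes nothing, so $P$ will always be closed. For a uniformly discrete (u.d.) set $\Lambda$ put $D^-(\Lambda)=\lim_{R\to\infty}\inf_xR^{-d}\#(\Lambda\cap(x+Q_R))$.

\begin{theorem}[Beurling \cite{Be}]\label{beur}
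A set $P\subset\R$ is an SS for $\B_{[a,b]}$ exactly when it has a u.d.\ subset $\Lambda$ with $D^-(\Lambda)>b-a$.
\end{theorem}

Closed sets $\G_n$ {\it converge weakly} to $\G$ if each point of $\G$ is a limit of points $x_n\in\G_n$ and each cluster point of such a sequence lies in $\G$. This makes the closed subsets of $\R^d$, including $\emptyset$, a compact metrizable space. Let $W(P)$ be the closure of the set of translates of $P$. The next criterion is also due to Beurling \cite{Be}. We recall the proof, since it is often stated for symmetric $\Omega$ only.

\begin{proposition}\label{weak}
Let $\Omega$ be a convex body. Then $P$ is an SS for $\B_\Omega$ if and only if no nonzero $f\in\B_\Omega$ vanishes on a set $\G\in W(P)$.
\end{proposition}

\begin{proof}
If $P$ is not an SS, take $f_n$ and $x_n$ with $\|f_n\|_\infty=1$, $|f_n(x_n)|\ge1/2$ and $\sup_P|f_n|\to0$. Pass to limits of $f_n(\cdot+x_n)$ and $P-x_n$.

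Let $P$ be an SS and $\G\in W(P)$. We may assume that $0$ is interior to $\Omega$. Every $\phi\in\B_\Omega$ which vanishes at infinity satisfies $\|\phi\|_\infty\le C\sup_\G|\phi|$. By the Hahn--Banach theorem, for each $x$ there is a finite measure $\nu$ on $\G$ with $\phi(x)=\int\phi\,d\nu$ for all such $\phi$. Fix one such function $\beta$ with $\beta(0)=1$. Given $f\in\B_\Omega$, take $\phi=f((1-\e)\,\cdot)\beta(\e\,\cdot)$ and let $\e\to0$. We get $f(x)=\int f\,d\nu$, so $f|_\G=0$ implies $f=0$.
\end{proof}

\begin{Def}
A stationary limit of $P$ is an ergodic translation invariant Borel probability measure $\mu$ on $W(P)$.
\end{Def}

Stationary limits exist by compactness. We write $\E$ for integration with respect to $\mu$. If $\Phi\in L^1(\mu)$, the pointwise ergodic theorem gives $R^{-d}\int_{Q_R}\Phi(\G-x)\,dx\to\E\Phi$ for a.e.\ $\G$. The mean ergodic theorem gives
\begin{equation}\label{erg}
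\int\beta(x)\Phi(\G-Rx)\,dx\to\E\Phi\int\beta\quad\mbox{in }L^1(\mu),\qquad\beta\in C_c(\R^d).
\end{equation}

\section{Results}

From now on, $\Omega\subset\R^d$ is a convex body.

\subsection{Thick sets}

\begin{Def}
A closed set $P\subset\R^d$ is thick if every nonempty relatively open subset of every $\G\in W(P)$ has Hausdorff dimension greater than $d-2$.
\end{Def}

Every closed subset of $\R$ is thick. For $d\ge2$ it suffices that, for some $s>d-2$ and each small $r$, the $s$-dimensional Hausdorff content of $P\cap B_r(x)$ be bounded below uniformly in $x\in P$. Indeed, if $a\in\G\in W(P)$, then any open cover of $\G\cap B_{2r}(a)$ covers a translate of one of these sets.

A curve of diameter at least $\delta$ through $x$ meets every circle about $x$ of radius less than $\delta/2$. Taking $s=1$, we see that {\it the closure of any union of planar curves with diameters bounded below is thick}. So is the closure of any union of uniformly bi-Lipschitz images of a $(d-1)$-dimensional cube in $\R^d$. No smoothness or separation is needed.

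The {\it complexification} $\GC$ of $\G\subset\R^d$ is the set of common zeros in $\C^d$ of all entire functions vanishing on $\G$.

\begin{lemma}\label{cx}
Let $P$ be thick, $\G\in W(P)$ and $\GC\ne\C^d$. Then $\GC$ is the zero set of an entire function $F$ which divides every entire function vanishing on $\G$.
\end{lemma}

We call such an $F$ an {\it equation} of $\G$. It is unique up to a zero-free factor, and $\overline{F(\bar z)}$ is again an equation of $\G$.

\subsection{The density of a trajectory}

For $u\in\R^d\setminus\{0\}$ put
$$N(\G,u)=\#\{\zeta\in\C:\ 0\le\re\zeta<1,\ \ \zeta u\in\GC\},$$
where the points are counted with their multiplicities as zeros of $F(\zeta u)$. Thus $N=\infty$ if $\C u\subset\GC$. For a stationary limit $\mu$ put
$$D_\mu(u)=\E N(\G,u),\qquad D_\mu(0)=0.$$
For $|u|=1$ this is the mean number, per unit length, of real and imaginary points in which a line parallel to $u$ meets $\G$.

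\begin{theorem}\label{body}
Let $\mu$ be a stationary limit of a thick set, and let $D_\mu(u)<\infty$ for all $u$. Then $D_\mu=2h_{K_\mu}$ for a compact convex set $K_\mu=-K_\mu$. Moreover, for $\mu$-a.e.\ $\G$ there are $R_n\to\infty$ and equations $F_n$ of $\G$ such that
\begin{equation}\label{blow}
\frac1{2\pi R_n}\log|F_n(R_nz)|\to h_{K_\mu}(y)\quad\mbox{in }\Lloc(\C^d).
\end{equation}
\end{theorem}

If $D_\mu$ takes the value $\infty$, we put $K_\mu=\R^d$. The sets $K_\mu$ are the {\it Nyquist bodies} of $P$; they may have empty interior. Define
$$D^-(P,\Omega)=\inf\{t>0:\ t\Omega\mbox{ contains a translate of some }K_\mu\},$$
with $\inf\emptyset=\infty$. If $\Omega=-\Omega$, this is simply
$$D^-(P,\Omega)=\inf_\mu\,\sup_{|u|=1}\frac{D_\mu(u)}{\mbox{width of $\Omega$ in the direction $u$}}.$$

\begin{theorem}\label{main}
A thick set $P\subset\R^d$ is an SS for $\B_\Omega$ if and only if $D^-(P,\Omega)>1$.
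\end{theorem}

\begin{corollary}\label{cor}
Let $P$ be thick.

{\rm(i)} $P$ is an SS for $\B_\Omega$ if and only if, for some $t>1$, it is an SS for $\B_S$ for every centrally symmetric convex body $S\subset t\Omega$.

{\rm(ii)} Suppose $P$ has only one stationary limit $\mu$, as is the case for a finite union of periodic sets with arbitrary lattices. Then $P$ is an SS for $\B_\Omega$ if and only if $\Omega$ contains no translate of $K_\mu$.

{\rm(iii)} $P$ is an SS for every space $\B_\Omega$ if and only if each $D_\mu$ takes the value $\infty$.
\end{corollary}

\subsection{The density of lost signals}

Let $V_\G$ be the space of functions in $\PW^2_\Omega$ which vanish on $\G$. Let
$$k_\G(x)=\sup\{|\phi(x)|^2:\ \phi\in V_\G,\ \|\phi\|_2\le1\}$$
be the diagonal of its reproducing kernel. Equivalently, $k_\G=\sum|e_j|^2$ for any orthonormal basis $\{e_j\}$ of $V_\G$. The number
$$\kappa_\mu(\Omega):=\E k_\G(0)=\lim_{R\to\infty}R^{-d}\int_{Q_R}k_\G(x)\,dx\qquad(\mbox{for }\mu\mbox{-a.e. }\G)$$
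is the dimension per unit volume of the space of signals invisible on $\G$. For the whole of $\PW^2_\Omega$ the corresponding number is $|\Omega|$.

Theorem \ref{main} follows from the next two results. The first needs no thickness.

\begin{theorem}\label{gap}
Let $P\subset\R^d$ be any closed set. If $P$ is an SS for $\B_\Omega$, then there is $\e>0$ such that $\kappa_\mu(\Omega_\e)=0$ for all stationary limits $\mu$. Otherwise, for every $\e>0$ some stationary limit satisfies $\kappa_\mu(\Omega_\e)\ge|B_\e|$.
\end{theorem}

\begin{theorem}\label{lost}
Every stationary limit $\mu$ of a thick set satisfies
$$\kappa_\mu(\Omega)=|\Omega\ominus K_\mu|.$$
\end{theorem}

\subsection{Cells}

The following application involves no complex points. For $P\subset\R^2$, let $n_\delta(x,R)$ be the number of components of $\R^2\setminus P$ which lie in $x+Q_R$ and have area at least $\delta$. Define the {\it cell density}
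$$D_c(P)=\sup_{\delta>0}\,\liminf_{R\to\infty}\,\inf_x R^{-2}n_\delta(x,R).$$
Let $\sigma(\Omega)\le|\Omega|$ be the largest measure of a centrally symmetric convex subset of $\Omega$.

\begin{theorem}\label{cells}
A thick set $P\subset\R^2$ with $D_c(P)>\sigma(\Omega)$ is an SS for $\B_\Omega$. For no $\Omega$ can $\sigma(\Omega)$ be replaced by a smaller number.
\end{theorem}

For example, let $\Lambda\subset\R^2$ be u.d.\ with $D^-(\Lambda)>|\Omega|$. Replace each $\lambda\in\Lambda$ by a Jordan curve of any shape lying in $B_C(\lambda)$, so that the interiors are disjoint and have areas bounded below. The union of these curves is an SS for $\B_\Omega$. So Landau's necessary density becomes sufficient when points are replaced by loops, however small.

\subsection{Remarks}

1. For a u.d.\ set $\Lambda\subset\R$, the least mean density of a stationary limit is $D^-(\Lambda)$. Hence Theorem \ref{main} reduces to Theorem \ref{beur} for such sets. For the parallel lines $\Lambda\times\R$, the Nyquist bodies are horizontal segments, the shortest of length $D^-(\Lambda)$. This gives Theorem 2 of \cite{RUZ}.

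A complexified circle of radius $r$ and centre $v$ meets the line $\C u$, $|u|=1$, in two points $\zeta u$ with $|\re\zeta-\langle v,u\rangle|\le r$, however far $v$ is from the line. Hence $D_\mu(u)=\infty$ for relatively dense translates of a circle. This explains Theorem 4 of \cite{RUZ}.

2. The imaginary points cannot be ignored. Let $d\ge2$, $d-2<c<d$, and
$$P=\{x\in\R^d:F(x)=0\},\qquad F(z)=\cos2\pi z_1+\dots+\cos2\pi z_d-c.$$
The complex zero set of $F$ is smooth. Its quotient by $\Z^d$ is connected, because $F$ is an irreducible Laurent polynomial in the variables $e^{2\pi iz_j}$ (its discriminant in the first variable is not a square). So every component contains a piece of $P$, and $F$ is an equation of $P$. For $u\in\Z^d\setminus\{0\}$ and a.e.\ $x$, the function $F(x+\zeta u)$ has $2\max|u_j|$ zeros per period. Hence $K_\mu=\{\xi:\sum|\xi_j|\le1\}$ for every $c$. Yet as $c\to d$, the components of $P$ shrink to points and become asymptotically round.

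3. Several ideas below come from earlier work. Complexification is used in \cite[Section 11]{RUZ} to prove uniqueness theorems. Jensen's formula on real lines and the logarithmic integral are the tools of \cite{JM,JMV}, following Ronkin. Directional densities of complex hypersurfaces give sufficient conditions for sampling in the Fock space \cite{OSV}. Theorem \ref{body} is in the spirit of the theories of completely regular growth \cite{Ro1} and of almost periodic divisors \cite{Ro2}, with $K_\mu$ in the role of a Newton polytope. The dimension counts follow Landau \cite{La}; see also \cite{NO}.

\section{From $\B_\Omega$ to Mobile Sampling in $\PW^p_\Omega$}

\begin{theorem}\label{Lp}
Let $P$ be thick and $1\le p<\infty$. Let $m$ be a measure on $P$ with $\sup_xm(B_1(x))<\infty$ and $\inf_{x\in P}m(B_r(x))>0$ for every $r>0$. Then {\rm(\ref{st})} holds if $D^-(P,\Omega)>1$ and fails if $D^-(P,\Omega)<1$.
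\end{theorem}

\begin{proof}
The deduction from Theorem \ref{main} is standard, cf.\ \cite{OU,JM}. The upper bound in (\ref{st}) follows from the Plancherel--P\'olya inequality. Assume that $0$ is interior to $\Omega$. Choose $t$ strictly between $1$ and $D^-(P,\Omega)$, and a Schwartz function $\beta$ with spectrum in $|t-1|\Omega$ and $\beta(0)=1$.

If $t>1$, then $P$ is an SS for $\B_{t\Omega}$. By Bernstein's inequality, each $g\in\B_{t\Omega}$ satisfies $|g|\ge\|g\|_\infty/C$ on a ball of fixed radius centred on $P$. So $\|g\|_\infty^p\le C\int|g|^pdm$. Taking $g=f\beta(\cdot-x)$ gives $|f(x)|^p\le C\int|f\beta(\cdot-x)|^pdm$. Now integrate in $x$.

If $t<1$, there are $f_n\in\B_{t\Omega}$ with $\|f_n\|_\infty=1$, $|f_n(x_n)|\ge1/2$ and $\sup_P|f_n|\to0$. The functions $f_n\beta(\cdot-x_n)\in\PW^p_\Omega$ have $L^p$-norms bounded below, and they tend to $0$ in $L^p(m)$.
\end{proof}

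\section{Auxiliary Results}

We use the following facts \cite[Theorem 4.1.9]{H1}. A sequence of psh functions $v_n$ on $\C^d$ which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $\Lloc$ to a psh function $w$. If $v_n\to w$ and $w\le g$ with $g$ continuous, then $v_n\le g+o(1)$ locally uniformly (Hartogs' lemma).

\begin{lemma}\label{trace}
Let $v_n$ and $w$ be psh and $v_n\to w$ in $\Lloc(\C^d)$. Then $y\mapsto w(\cdot+iy)$ is continuous with values in $\Lloc(\R^d)$, and $v_n(\cdot+iy)\to w(\cdot+iy)$ in $\Lloc(\R^d)$, locally uniformly in $y$.
\end{lemma}

The next lemma is a variant of an estimate of Sibony and Wong \cite{SW}.

\begin{lemma}\label{hull}
For each $\delta>0$ there is $\rho>0$ with the following property. Let $U$ be psh on $\C^d$ with $U(e^{i\theta}z)=U(z)$ for all real $\theta$. If $U\le M$ on a set $A\subset Q_1$ with $|A|>\delta$, then $U\le M$ on $\bB_\rho$.
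\end{lemma}

\begin{lemma}\label{cut}
Let $0<\e<1$, $c=\pi\e^3/288$ and $T=(1+\e)R$. For large $R$ there is a smooth function $0\le\chi_R\le1$, supported inside $Q_T$, with $\chi_R\ge1/2$ on $Q_R$ and with the following property. Let $L$ be compact and convex, let $R\ge R_0(L,\e)$, and let $g$ be entire with
$$\log|g(z)|\le2\pi h_L(y)+cR,\qquad|z|\le3dR.$$
Denote by $\Pi g$ the orthogonal projection of $\chi_Rg$ onto $\PW^2_{L_\e}$. Denote by $\Sigma g$ the part of the Fourier series of $\chi_Rg$ on $Q_T$ with frequencies in $L_\e\cap T^{-1}\Z^d$. Then
$$\|\Pi g-\chi_Rg\|_2+\|\Pi g-\chi_Rg\|_\infty\le e^{-cR},\qquad\sup_{Q_T}|\Sigma g-\chi_Rg|\le e^{-cR}.$$
\end{lemma}

For $\delta\ge0$ we need a relaxed version of $k_\G$:
$$k^\delta_\G(x)=\sup\{|\phi(x)|^2:\ \phi\in\PW^2_\Omega,\ \|\phi\|_2\le1,\ |\phi|\le\delta\mbox{ on }\G\}.$$
Clearly $k^\delta_\G(x)=k^\delta_{\G-x}(0)\le|\Omega|$. The unit ball of $\PW^2_\Omega$ is compact under locally uniform convergence, so $k^\delta_\G(0)$ is upper semicontinuous in $(\G,\delta)$. In particular $k^\delta_\G\downarrow k_\G$ as $\delta\downarrow0$.

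\begin{lemma}\label{count}
Let $A$ be compact and convex, let $R_n\to\infty$, and let $g_n$ be entire functions vanishing on a closed set $\G\subset\R^d$. Assume that
\begin{gather}
\log|g_n(z)|\le2\pi h_A(y)+o(R_n)\quad\mbox{uniformly for }|z|\le3dR_n,\label{T1}\\
|\{x\in Q_{R_n}:|g_n(x)|<e^{-\eta R_n}\}|=o(R_n^d)\quad\mbox{for every }\eta>0.\label{T2}
\end{gather}
Then for every $\delta>0$,
$$\liminf_{n\to\infty}R_n^{-d}\int_{Q_{R_n}}k^\delta_\G(x)\,dx\ge|\Omega\ominus A|.$$
\end{lemma}

\begin{lemma}\label{cart}
If $f\in\B_\Omega$ is nonzero, then $g_n=f$ satisfies {\rm(\ref{T2})} for all $R_n\to\infty$.
\end{lemma}

\subsection{Proof of Lemma \ref{cx}, and measurability}

Write the analytic set $\GC$ as $Z_1\cup Z_2$, where $Z_1$ collects the irreducible components of codimension one and $Z_2$ the others. The set $Z_2$ is covered by countably many local manifolds $\{f_1=f_2=0\}$ with $df_1,df_2$ independent over $\C$. On $\R^d$, the real and imaginary parts of $df_1,df_2$ span a space of dimension at least two. Hence $Z_2\cap\R^d$ has Hausdorff dimension at most $d-2$.

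By thickness, $\G\setminus Z_2$ is dense in $\G$, so $\G\subset Z_1$. The second Cousin problem in $\C^d$ gives an entire function $F$ with divisor $Z_1$, each component taken once. It vanishes on $\G$, so $\GC=Z_1$. It divides every entire function vanishing on $Z_1$. \qed

\medskip
Below we integrate in $\G$ the Riesz masses of $\log|F|$, and sums of nonnegative Borel weights over the zeros of $F$ on a line. By Lemma \ref{cx}, each of these is the infimum of the same Borel functional over all nonzero entire $f$ vanishing on $\G$. The condition $f|_\G=0$ is closed in $(\G,f)$. So the sublevel sets of these infima are projections of Borel sets in Polish spaces. The infima are therefore universally measurable, jointly in $\G$ and the line.

\subsection{Proof of Lemma \ref{trace}}

By scaling, it suffices to consider $x,y\in[-1,1]^d$. For $v$ subharmonic on $\C$, let $\|v\|$ be its $L^1$-norm on $\{|\zeta|<4\}$. In $\{|\zeta|<3\}$, the function $v$ is the logarithmic potential of a measure of mass at most $C\|v\|$, plus a harmonic function whose $C^1$-norm on $\{|\zeta|\le2\}$ is at most $C\|v\|$. Since $\int_\R\big|\log|x+is|-\log|x+is'|\big|\,dx\le\pi|s-s'|$, we get
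$$\int_{-1}^1|v(x+iy)|\,dx\le C\|v\|,\qquad\int_{-1}^1|v(x+iy)-v(x+iy')|\,dx\le C|y-y'|\,\|v\|.$$
Apply this in one variable at a time. It follows that the maps $y\mapsto v_n(\cdot+iy)$ and $y\mapsto w(\cdot+iy)$ into $L^1([-1,1]^d)$ are bounded and Lipschitz, uniformly in $n$. So the norms of their differences are uniformly Lipschitz functions of $y$. The integrals of these functions tend to $0$, hence they tend to $0$ uniformly. \qed

\subsection{Proof of Lemma \ref{hull}}

We may assume that $A$ is compact. Put $X=\{e^{i\theta}x:x\in A,\ \theta\in\R\}$. Let $q=\sum q_k$ be a polynomial, split into homogeneous parts. Averaging in $\theta$ gives $\sup_A|q_k|\le\sup_X|q|$. The Remez inequality $\sup_{Q_1}|q_k|\le(4d/|A|)^k\sup_A|q_k|$ of \cite{BG}, together with the Bernstein--Walsh inequality
\begin{equation}\label{BWi}
\sup_{\bB_1}|q_k|\le C^k\sup_{Q_1}|q_k|,
\end{equation}
gives $|q_k(z)|\le(C|z|/\delta)^k\sup_X|q|$. Thus $|q|\le2\sup_X|q|$ on $\bB_\rho$, where $\rho=\delta/2C$. Applying this to the powers of $q$ removes the factor $2$. So $\bB_\rho$ lies in the polynomial hull of $X$. This hull coincides with the hull with respect to psh functions on $\C^d$ \cite[Theorem 4.3.4]{H2}. \qed

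\subsection{Proof of Lemma \ref{cut}}

Let $b$ be the convolution of the indicator of $Q_{(1+\e/3)R}$ with the Gaussian $(\e/R)^{d/2}e^{-\pi\e|x|^2/R}$. It is entire, $0\le b\le1$ on $\R^d$, and $b\ge1/2$ on $Q_R$ for large $R$. Also
$$|b(x+iy)|\le b(x)e^{\pi\e|y|^2/R},\qquad b(x)\le e^{-8cR}\quad\mbox{for }x\notin Q_{(1+2\e/3)R}.$$
Take a smooth $0\le\theta\le1$, equal to $1$ on $Q_{1+2\e/3}$ and supported inside $Q_{1+\e}$. Put $\chi_R(x)=\theta(x/R)b(x)$.

Given $\xi\notin L_\e$, choose a unit vector $v$ with $\langle\xi,v\rangle\ge h_L(v)+\e$. The entire function $H(z)=b(z)g(z)e^{2\pi i\langle\xi,z\rangle}$ satisfies
$$|H(x+itv)|\le b(x)e^{cR-\pi\e t},\qquad x\in Q_T,\quad 0\le t\le R.$$
Put $J(t)=\int\theta(x/R)H(x+itv)\,dx$. By the Cauchy--Riemann equations and integration by parts,
$$J'(t)=-\frac iR\int(\partial_v\theta)(x/R)H(x+itv)\,dx.$$
The last integrand vanishes on $Q_{(1+2\e/3)R}$. Hence
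$$|\widehat{\chi_Rg}(\xi)|=|J(0)|\le|J(R)|+\int_0^R|J'(t)|\,dt\le CR^de^{-7cR}.$$
By Cauchy's estimates, the derivatives of $\chi_Rg$ of order at most $2d+2$ are bounded by $Ce^{cR}$. So also $|\widehat{\chi_Rg}(\xi)|\le CR^de^{cR}(1+|\xi|)^{-2d-2}$. The geometric mean of the two bounds is
$$|\widehat{\chi_Rg}(\xi)|\le CR^de^{-3cR}(1+|\xi|)^{-d-1},\qquad\xi\notin L_\e.$$
This gives the estimate for $\Pi g$. It also gives the estimate for $\Sigma g$, because the Fourier coefficients of $\chi_Rg$ are $T^{-d}\widehat{\chi_Rg}(\xi)$, $\xi\in T^{-1}\Z^d$. \qed

\subsection{Proof of Lemma \ref{count}}

We may assume that $|\Omega\ominus A|>0$. Fix a small $\e$ and put $L=(\Omega\ominus A)\ominus B_\e$, so that $(A+L)_\e\subset\Omega$. Write $R=R_n$ and use the notation of Lemma \ref{cut}.

Let $X$ be the space of trigonometric polynomials with frequencies in $L\cap R^{-1}\Z^d$, with the norm $\|\cdot\|$ of $L^2(Q_R)$. Then $\dim X=(|L|+o(1))R^d$, and $|q(z)|\le C\|q\|e^{2\pi h_L(y)}$ for $q\in X$.

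Let $Y$ be the set in (\ref{T2}) with $\eta=c/2$. The form $\int_Y|q|^2$ on $X$ has trace $|Y|R^{-d}\dim X=o(R^d)$. So it is at most $\|q\|^2/2$ on a subspace $X'$ of codimension $o(R^d)$. Therefore
$$\|\chi_Rg_nq\|_2\ge2^{-3/2}e^{-cR/2}\|q\|,\qquad q\in X'.$$
By (\ref{T1}), for large $n$ Lemma \ref{cut} applies to $g_nq/\|q\|$ and the set $A+L$. Thus $\phi=\Pi(g_nq)\in\PW^2_\Omega$ differs from $\chi_Rg_nq$ by at most $e^{-cR}\|q\|$, both in $L^2$ and uniformly. The function $\chi_Rg_nq$ vanishes on $\G$ and outside $Q_T$. Hence the linear map $q\mapsto\phi$ is injective on $X'$, and
$$\sup_\G|\phi|+\|\phi\|_{L^2(\R^d\setminus Q_T)}\le4e^{-cR/2}\|\phi\|_2,\qquad q\in X'.$$

Let $\{e_j\}$ be an orthonormal basis of the image of $X'$. The sum $\sum|e_j(x)|^2$ is the maximum of $|\phi(x)|^2$ over the unit ball of this image, so it is at most $k_\G^\delta(x)$ for large $n$. Consequently
$$\int_{Q_T}k^\delta_\G\ge(1-o(1))\dim X'=(|L|-o(1))R^d.$$
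The set $Q_T\setminus Q_R$ contributes at most $C\e R^d$ to the integral. Let $\e\to0$. \qed

\subsection{Proof of Lemma \ref{cart}}

Let $f(a)\ne0$. For each unit vector $v$, the function $t\mapsto f(a+tv)$ is nonzero, bounded and of exponential type. Hence $\int\big|\log|f(a+tv)|\big|(1+t^2)^{-1}dt<\infty$ \cite{Le}. Thus $\int_0^{CR}\big|\log|f(a+tv)|\big|\,dt=o(R^2)$, and the set of $t\in[0,CR]$ with $|f(a+tv)|<e^{-\eta R}$ has measure $o(R)$. Integrate in polar coordinates and use bounded convergence in $v$. \qed

\section{Proof of Theorem \ref{body}}

Since $D_\mu$ is finite, a.e.\ $\G$ has an equation $F$. The real zeros of $F$ form a Lebesgue null set, so invariance of $\mu$ gives $F(0)\ne0$ for a.e.\ $\G$. Invariance also shows that the mean number of zeros of $F(\zeta u)$ with $\re\zeta$ in an interval $I$ is $D_\mu(u)|I|$. In particular, $D_\mu(tu)=|t|D_\mu(u)$ for $t\in\R$. Put
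$$v_R(z)=\frac1{2\pi R}\log|F(Rz)|.$$
Changing the equation amounts to adding an arbitrary pluriharmonic function to $v_R$.

\subsection{Real lines control the whole zero set}

We show that there are constants $C_j$ such that
\begin{equation}\label{mass}
\E\,\Delta v_R(\bB_j)\le C_j,\qquad R>0,\quad j=1,2,\dots
\end{equation}
By Jensen's formula, the psh function
$$U(z)=\frac1{2\pi}\int_0^{2\pi}\log\left|\frac{F(e^{i\theta}z)}{F(0)}\right|d\theta$$
equals the sum of $\log^+(1/|\zeta|)$ over the zeros of $F(\zeta z)$. So $U\ge0$. Since $|\zeta|\ge|\re\zeta|$, for real $u$ we have
$$\E U(Ru)\le D_\mu(u)\int_\R\log^+\frac R{|t|}\,dt=2RD_\mu(u).$$

Choose $M$ and a compact set $A\subset Q_1$ of positive measure on which $D_\mu\le M$. Let $X_R(\G)$ be the average of $U(Ru)/R$ over $u\in A$. Then $\E X_R\le2M$, and $U(Ru)\le2RX_R$ on at least half of $A$. By Lemma \ref{hull}, $U\le2RX_R$ on $\bB_{\rho R}$, where $\rho$ depends only on $|A|$ and $d$.

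The functions $U$ and $\log|F/F(0)|$ have the same mean over the sphere $\partial\bB_{\rho R}$. Jensen's formula in $\R^{2d}$ therefore gives $(\Delta\log|F|)(\bB_{\rho R/2})\le CR^{2d-1}X_R$. Replace $R$ by $2jR/\rho$ and rescale to get (\ref{mass}).

\subsection{A law of large numbers on real lines}

Fix $u\in\R^d\setminus\{0\}$, $\alpha\in C_c(\R^d)$ and $\psi\in C_c^\infty(\C)$. With $dA$ the area measure, put
$$I(v)=\int_{\R^d}\int_\C v(x+\zeta u)\,\alpha(x)\,\Delta\psi(\zeta)\,dA(\zeta)\,dx.$$
This functional vanishes on pluriharmonic functions. We claim that
\begin{equation}\label{lln}
I(v_R)\to D_\mu(u)\int_{\R^d}\alpha\int_\R\psi\quad\mbox{in }L^1(\mu),\qquad R\to\infty.
\end{equation}

Let $\zeta_j$ be the zeros of $F(Rx+\zeta u)$. Then
$$I(v_R)=\frac1R\int\alpha(x)\sum_j\psi(\zeta_j/R)\,dx=\frac1R\int\alpha(x)\int_\R\ \sum_{t\le\re\zeta_j<t+1}\psi(\zeta_j/R)\,dt\,dx.$$
The inner sum has $N(\G-Rx-tu,u)$ terms. Replace each $\psi(\zeta_j/R)$ by $\psi(t/R)$. Only $|t|\le CR$ contribute, so by invariance the expected absolute error is at most
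$$C\,\E\sum_{F(\zeta u)=0,\ 0\le\re\zeta<1}\min\left(1,\frac{1+|\im\zeta|}R\right).$$
This tends to $0$ by dominated convergence. After the replacement we are left with
$$\iint\alpha(x)\psi(t)N(\G-R(x+tu),u)\,dt\,dx,$$
and (\ref{lln}) follows from (\ref{erg}) with $\beta(x)=\int\alpha(x-tu)\psi(t)\,dt$.

\subsection{Passing to a limit}

Fix a countable set $\mathcal U$ of nonzero vectors containing all the nonzero rational ones, and countable dense families of test functions $\alpha,\psi$. Choose $R_n\to\infty$ along which (\ref{lln}) holds a.e.\ for all these data. By (\ref{mass}) and Fatou's lemma,
$$\liminf_{n\to\infty}\sum_j2^{-j}C_j^{-1}\Delta v_{R_n}(\bB_j)<\infty\quad\mbox{for a.e. }\G.$$
Fix $\G$ with both properties. Pass to a subsequence along which the measures $\Delta v_n$, where $v_n=v_{R_n}$, are locally bounded.

We next adjust $v_n$ by pluriharmonic functions. Let $\tilde v_n$ be the convolution of $v_n$ with a fixed radial mollifier in $\C^d$. Then $v_n-\tilde v_n$ is the convolution of $\Delta v_n$ with a compactly supported integrable kernel, so it is bounded in $\Lloc$. The coefficients of the positive current $i\partial\bar\partial v_n$ are dominated by $\Delta v_n$. So, along a subsequence, the forms $i\partial\bar\partial\tilde v_n$ converge in $C^\infty$.

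The operator $i\partial\bar\partial$ maps the Fr\'echet space of smooth real functions on $\C^d$ onto that of smooth closed real $(1,1)$-forms. By the open mapping theorem, there is a convergent sequence of smooth functions $s_n$ such that $\tilde v_n-s_n$ is pluriharmonic. After subtracting $\tilde v_n-s_n$ from $v_n$, we may assume that $v_n$ is bounded in $\Lloc$.

Since $\overline{F(\bar z)}$ is also an equation of $\G$, the function $v_n(\bar z)-v_n(z)$ is pluriharmonic. So we may further replace $v_n(z)$ by $(v_n(z)+v_n(\bar z))/2$. Along a subsequence, $v_n\to w$ in $\Lloc$, where $w$ is psh and $w(\bar z)=w(z)$. By Lemma \ref{trace} and the density of the test functions,
\begin{equation}\label{lim}
\int_{\R^d}\int_\C w(x+\zeta u)\,\alpha(x)\,\Delta\psi(\zeta)\,dA(\zeta)\,dx=D_\mu(u)\int_{\R^d}\alpha\int_\R\psi
\end{equation}
for all $\alpha,\psi$ and all $u\in\mathcal U$.

By Lemma \ref{trace}, the left side of (\ref{lim}) is continuous in $u\in\R^d$. It vanishes at $u=0$. So the restriction of $D_\mu$ to the rational vectors has a continuous extension $2h$, and $D_\mu=2h$ on $\mathcal U$. Any given nonzero vector can be included in $\mathcal U$, so $D_\mu=2h$ everywhere. Hence (\ref{lim}) holds for all $u$.

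\subsection{Identification of the limit}

Take $\alpha\in C_c^\infty(\R^d)$ real with $\int\alpha=1$, and put
$$g(z)=\int w(z+a)\alpha(a)\,da-h(y).$$
This function is continuous on $\C^d$ and smooth on $\R^d$, and $g(\bar z)=g(z)$. The Laplacian of $\zeta\mapsto h(u\im\zeta)=h(u)|\im\zeta|$ is $2h(u)$ times Lebesgue measure on $\R$. Thus (\ref{lim}) says that $\zeta\mapsto g(x+\zeta u)$ is harmonic on $\C$ for all real $x,u$.

By the symmetry, $g(\zeta u)=\re\sum_kq_k(u)\zeta^k$ with real $q_k(u)$. Since $g$ is smooth on $\R^d$, the coefficient $q_k(u)=\partial_u^kg(0)/k!$ is a homogeneous polynomial of degree $k$. For every $r$ and $u\in Q_1$, harmonicity gives
$$|q_k(u)|\le2r^{-k}\max_{|z|\le dr}|g(z)|.$$
By (\ref{BWi}), $G=\sum q_k$ is an entire function on $\C^d$. It equals $g$ on $\R^d$.

For real $x,u$, the harmonic function $(g-\re G)(x+\zeta u)$ vanishes for real $\zeta$ and is even in $\im\zeta$. So it vanishes identically. Every point of $\C^d$ has the form $x+iu$, hence $g=\re G$ is pluriharmonic.

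Let $\alpha$ tend to the Dirac mass. We find that $w(z)-h(y)$ is pluriharmonic. Therefore $h(y)$ is psh, which means that $h$ is convex. Being even and homogeneous, $h$ is the support function of a compact convex set $K_\mu=-K_\mu$. Subtracting $w(z)-h(y)$ from each $v_n$ gives (\ref{blow}). \qed

\section{Proof of Theorem \ref{lost}}

Write $K=K_\mu$ and $L=\Omega\ominus K$. If $K$ is bounded, the functions $F_n$ in (\ref{blow}) satisfy (\ref{T1}) with $A=K$, by Hartogs' lemma. They satisfy (\ref{T2}) as well, since by Lemma \ref{trace} the left side of (\ref{blow}) tends to $0$ in $\Lloc(\R^d)$.

\subsection{The lower bound}

We may assume that $K$ is bounded. Fix $\delta>0$ and choose $\G$ for which both (\ref{blow}) and the ergodic theorem for $k^\delta$ hold. Lemma \ref{count} gives $\E k_\G^\delta(0)\ge|L|$. Letting $\delta\to0$, we get $\kappa_\mu(\Omega)\ge|L|$.

\subsection{The upper bound}

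We may assume that $\kappa_\mu(\Omega)>0$. By ergodicity, $V_\G\ne\{0\}$ for a.e.\ $\G$.

\begin{claim}
$D_\mu(u)<\infty$ for every $u$.
\end{claim}

Let $N_M(\G)$ be the smaller of $M$ and the number of points counted by $N(\G,u)$ which have $|\im\zeta|\le M$. Let $\phi\in V_\G$ and $\phi(x)\ne0$. By (\ref{growth}) and Jensen's formula, $\phi(x+\zeta u)$ has at most $\tau r+O(1)$ zeros in $|\zeta|\le r$, where $\tau$ depends only on $\Omega$ and $u$. Since $F$ divides $\phi$,
$$\limsup_{r\to\infty}\frac1r\int_0^rN_M(\G-x-tu)\,dt\le\tau.$$
This holds for a.e.\ pair $(\G,x)$. As $N_M$ is bounded, Fatou's lemma and invariance give $\E N_M\le\tau$. Letting $M\to\infty$ proves the claim.

\medskip
So Theorem \ref{body} applies. Fix $\G$ with $V_\G\ne\{0\}$ for which (\ref{blow}) and the ergodic theorem for $k_\G$ hold.

\begin{claim}
$L\ne\emptyset$, and
\begin{equation}\label{div}
\log|\phi(z)/F_n(z)|\le2\pi h_L(y)+o(R_n)
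\end{equation}
uniformly for $|z|\le3dR_n$ and $\phi\in V_\G$ with $\|\phi\|_2=1$.
\end{claim}

Take any unit vectors $\phi_n\in V_\G$. The functions $w_n(z)=(2\pi R_n)^{-1}\log|(\phi_n/F_n)(R_nz)|$ are psh. By (\ref{growth}), (\ref{blow}) and the sub-mean value inequality, they are locally uniformly bounded above. Every psh limit $w\not\equiv-\infty$ of a subsequence satisfies
$$w(z)\le h_\Omega(y)-h_K(y).$$
By the three lines theorem, $s(y)=\sup_xw(x+iy)$ is convex (cf.\ \cite[Section 16.2]{H1}). It is less than $+\infty$ and not identically $-\infty$, so it is finite.

Let $\langle a,y\rangle+\gamma$ be an affine minorant of $s$. Taking $y=0$ gives $\gamma\le0$. Homogeneity gives $\langle a,y\rangle+h_K(y)\le h_\Omega(y)$ for all $y$, that is, $a\in L$. Since $s$ is the supremum of its affine minorants, $L\ne\emptyset$ and $w(z)\le h_L(y)$ whenever such a limit $w$ exists.

A limit does exist when all $\phi_n$ equal one function $\phi$. Indeed, if $\phi(x_0)\ne0$, then $w_n(x_0/R_n)\ge-o(1)$ by (\ref{T1}) for $F_n$. So $L\ne\emptyset$. Since the sequence $\phi_n$ was arbitrary, Hartogs' lemma gives (\ref{div}). The claim is proved.

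\medskip
Fix $0<\e<1$ and write $R=R_n$. By (\ref{div}), for large $n$ Lemma \ref{cut} applies to $\phi/F_n$ for all unit vectors $\phi\in V_\G$. Let $V'$ be the kernel of the bounded linear map $\phi\mapsto\Sigma(\phi/F_n)$ on $V_\G$. Its codimension is at most
$$\#(L_\e\cap T^{-1}\Z^d)=(|L_\e|+o(1))T^d.$$
For a unit vector $\phi\in V'$ we have $|\chi_R\phi/F_n|\le e^{-cR}$. Hence $|\phi|\le2e^{-cR}|F_n|\le e^{-cR/2}$ on $Q_R$. Computing $k_\G$ from orthonormal bases of $V'$ and of its orthogonal complement, we obtain
$$\int_{Q_R}k_\G\le R^de^{-cR}+(|L_\e|+o(1))T^d.$$
Thus $\kappa_\mu(\Omega)\le(1+\e)^d|L_\e|$. Let $\e\to0$. \qed

\section{Proofs of Theorems \ref{gap} and \ref{main}}

\subsection{Proof of Theorem \ref{gap}}

(i) Suppose that for every $j$ some stationary limit has $\kappa_\mu(\Omega_{1/j})>0$. Then there are nonzero $\phi_j\in\B_{\Omega_{1/j}}$ vanishing on sets $\G_j\in W(P)$. After translating and normalizing, $\|\phi_j\|_\infty=1$ and $|\phi_j(0)|\ge1/2$. In the limit we get a nonzero $f\in\B_\Omega$ vanishing on a set in $W(P)$. By Proposition \ref{weak}, $P$ is not an SS for $\B_\Omega$.

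(ii) Suppose $P$ is not an SS for $\B_\Omega$. Take a nonzero $f\in\B_\Omega$ vanishing on some $\G_0\in W(P)$. Let $\nu_n$ be the distribution of $\G_0-x$ when $x$ is uniform in $Q_n$. A subsequence converges weakly to an invariant probability measure $\nu$ on $W(P)$.

Let $k^\delta_\G$ now refer to the spectrum $\Omega_\e$. By (\ref{growth}) and Lemma \ref{cart}, Lemma \ref{count} applies with $g_n=f$, $R_n=n$ and $A=\Omega$. Together with upper semicontinuity, it gives
$$\int k^\delta_\G(0)\,d\nu\ge\liminf_{n\to\infty}\int k^\delta_\G(0)\,d\nu_n\ge|\Omega_\e\ominus\Omega|\ge|B_\e|.$$
Letting $\delta\to0$, we get $\int k_\G(0)\,d\nu\ge|B_\e|$. Some ergodic component of $\nu$ satisfies the same inequality. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We may assume that $0$ is interior to $\Omega$. By Theorems \ref{gap} and \ref{lost}, $P$ fails to be an SS for $\B_\Omega$ exactly when, for every $\e>0$, there is $\mu$ with $|\Omega_\e\ominus K_\mu|>0$. This holds exactly when every $\Omega_\e$ contains a translate of some $K_\mu$, that is, when $D^-(P,\Omega)\le1$. The theorem is proved.

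Parts (ii) and (iii) of the corollary follow at once. For (i), note that
\begin{equation}\label{sym}
D^-(P,\Omega)=\inf\{D^-(P,S):\ S\subset\Omega\mbox{ a centrally symmetric convex body}\}.
\end{equation}
The inequality $\le$ is clear. Conversely, let $a+K_\mu\subset t\Omega$ and $t'>t$. For small $\e$, the centrally symmetric body $S=(a+K_\mu+B_\e)/t'$ lies in $\Omega$, and $D^-(P,S)\le t'$. Since $D^-(P,t\Omega)=D^-(P,\Omega)/t$, part (i) follows from (\ref{sym}) and the theorem. \qed

\section{Proof of Theorem \ref{cells}}

\subsection{Sufficiency}

Suppose $P$ is not an SS for $\B_\Omega$. By Corollary \ref{cor}(i), for each $t>1$ there is a centrally symmetric convex body $S$ with $|S|\le t^2\sigma(\Omega)$ such that $P$ is not an SS for $\B_S$. We may assume that $S=-S$. It suffices to prove $D_c(P)\le|S|$.

Take a nonzero $f\in\B_S$ with $\|f\|_\infty\le1$ which vanishes on a weak limit of translates $P-x_j$. Since $S=-S$, we may take $f$ real on $\R^2$. Fix $\e,\delta\in(0,1)$ and let $R$ be large. Lemma \ref{cut} gives a real trigonometric polynomial $\Sigma f$ on the torus $\R^2/T\Z^2$. By Sard's theorem, adding a small generic combination of the first harmonics turns it into a Morse function $q$. Its frequencies lie in $S_\e$, and
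$$|q-\chi_Rf|\le2e^{-cR}\quad\mbox{on }Q_T.$$

Choose $j$ so large that $|f|\le e^{-cR}$ on $(P-x_j)\cap Q_R$. Consider the components of $\R^2\setminus(P-x_j)$ which lie in $Q_R$ and have area at least $\delta$. On their boundaries $|q|\le3e^{-cR}$. By Lemma \ref{cart}, all but $o(R^2)$ of them contain a point where $|f|\ge e^{-cR/2}$, and at that point $|q|>3e^{-cR}$. So $q$ has at least $n_\delta(x_j,R)-o(R^2)$ local extrema.

The theorem of Kushnirenko and Bernstein \cite{Ku,Br} says that $d$ Laurent polynomials with exponents in a convex body $\Delta\subset\R^d$ have at most $d!\,|\Delta|$ isolated common zeros in $(\C\setminus\{0\})^d$. Apply it to the two partial derivatives of $q$. Nondegenerate critical points are isolated complex zeros, so $q$ has at most $2T^2|S_\e|$ critical points. The torus has Euler characteristic zero, so exactly half of them are extrema. Hence
$$n_\delta(x_j,R)\le(1+\e)^2|S_\e|R^2+o(R^2).$$
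Let $R\to\infty$ and then $\e\to0$. Since $\delta$ is arbitrary, $D_c(P)\le|S|$.

\subsection{Sharpness}

Let $0<\sigma'<\sigma(\Omega)$. There is a convex polygon $S=-S$ with rational vertices and $|S|>\sigma'$, a translate of which lies in $\Omega$. Write $S=\sum_k[-a_k/2,a_k/2]$ with pairwise nonparallel rational vectors $a_k$. The function
$$f(x)=\prod_k\sin\pi(\langle a_k,x\rangle-t_k)$$
belongs to $\B_S$. Its zero set $P$ is a periodic union of lines. It is thick, and it is not an SS for $\B_\Omega$.

For generic $t_k$ no three lines meet. The density of the crossings is then $\sum_{j<k}|\det(a_j,a_k)|=|S|$. With respect to a generic direction, each cell has exactly one lowest vertex, and each crossing is the lowest vertex of exactly one cell. By periodicity the cells have finitely many shapes. Hence $D_c(P)=|S|>\sigma'$. \qed

\section{Extensions and Limitations}

1. Theorems \ref{body} and \ref{lost} use thickness only through Lemma \ref{cx}, and only for a.e.\ $\G$. So they hold for every ergodic stationary random closed set whose nonempty relatively open subsets have dimension greater than $d-2$. This includes random planar trajectories with arbitrarily short components.

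2. For $d\ge3$ define $D_c$ with cubes and volumes. The numbers $c_k$ of critical points of index $k$ of a Morse function on the torus satisfy $c_1\ge c_0-1$ and $c_{d-1}\ge c_d-1$. The proof in Section 11 then shows that a thick set with $D_c(P)>d!\,\sigma(\Omega)/2$ is an SS for $\B_\Omega$. We do not claim that this constant is sharp.

3. Discrete sets in the plane and smooth curves in $\R^d$, $d\ge3$, are not thick. Theorem \ref{gap} applies to them, but Theorem \ref{main} does not. Nonconvex spectra, and the case $D^-(P,\Omega)=1$ of Theorem \ref{Lp}, are not treated here.

\end{document}
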